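\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\End}{End}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cE}{\mathcal E}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{sit}[defn]{}
\newtheorem{example}[defn]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}

\begin{document}
\title[Small Matrix Factorizations]{Hypersurfaces of Large Multiplicity
Have Small Matrix Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In characteristic $p>0$, every power series of order greater than $(p-1)n$
in $n\ge 4$ variables is a sum of $\lceil n/2\rceil+1$ products of nonunits,
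and for even $n$ this number is optimal. Every isolated hypersurface
singularity of large multiplicity thus carries a nonfree maximal
Cohen--Macaulay module whose rank is only twice the lower bound conjectured
by Buchweitz, Greuel, and Schreyer. This is roughly the square root of the
rank provided by the Koszul complex. In characteristic zero,
$\lceil 3n/4\rceil$ products suffice. We also show that in characteristic
$p$ a factorization of any one isolated singularity yields one of twice the
size for all series of large order. The conjecture itself remains open.
\end{abstract}
\maketitle

\section{Factorizations and Perturbations}

\begin{sit}
Throughout, $K$ is a field, $S=K[[x_1,\ldots,x_n]]$, and $\m$ is the maximal
ideal of $S$. We write $P\subset S$ for the polynomial ring and $P_j$ for the
space of forms of degree $j$. The \emph{order} $\ord f$ of a nonzero $f\in\m$
is the largest $j$ with $f\in\m^j$. It equals the multiplicity of $S/(f)$. We
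say that a nonzero $f\in\m^2$ has an \emph{isolated singularity} if $S/(f)$ is
regular at each of its nonmaximal primes.
\end{sit}

\begin{sit}\label{sit:mf}
A \emph{factorization} of $g\in S$ of \emph{size} $N\ge1$ is a pair $(A,B)$ of
$(N\times N)$--matrices over $S$ with $AB=BA=g\id_N$. It is important for us
to allow $g=0$. We identify the pair with the odd endomorphism
$$
D=\begin{pmatrix}0&A\\ B&0\end{pmatrix}
$$
of the $\mathbb Z/2$--graded module $F=S^N\oplus S^N$, so that $D^2=g\id_F$.
The factorization is \emph{reduced} if all entries lie in $\m$.

By Eisenbud \cite{Eis}, for nonzero $g\in\m$ the assignment
$(A,B)\mapsto\cok A$ takes the reduced factorizations onto the nonzero maximal
Cohen--Macaulay $S/(g)$--modules without free summands. If $g$ is irreducible,
then $\det A$ is a unit times $g^r$, where $r$ is the rank of $\cok A$.
\end{sit}

\begin{sit}\label{sit:isolated}
Put $\cE=\End_S(F)$, and let $[\ ,\ ]$ be its graded commutator. As $D^2$ is
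central, $\partial=[D,-]$ is a derivation of $\cE$ of square zero. The ideal
$$
\fa(D)=\{t\in S\mid t\id_F=\partial h\text{ for some odd }h\in\cE\}
$$
annihilates the homology of $(\cE,\partial)$, since $tz=\partial(hz)$ for each
cycle $z$. We call $D$ \emph{isolated} if $\fa(D)$ contains a power of $\m$.

If $g$ has an isolated singularity, then all its factorizations are isolated.
Indeed, at a nonmaximal prime $g$ is a unit or a regular parameter. There $D$
becomes a direct sum of copies of $(1,g)$ and $(g,1)$, so that $\fa(D)$
localizes to the unit ideal.
\end{sit}

\begin{sit}\label{sit:operations}
Let $D=(A,B)$ and $D'$ be factorizations of $g$ and $g'$, of sizes $N$ and
$N'$. The following three operations preserve reduced factorizations.
\begin{enumerate}
\item If $\varphi$ is a local homomorphism defined on $S$, then $\varphi(D)$
is a factorization of $\varphi(g)$, and
$\varphi(\fa(D))\subseteq\fa(\varphi(D))$.
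\item The pair $D^-=(A,-B)$ is a factorization of $-g$, and
$\fa(D^-)=\fa(D)$.
\item The \emph{tensor product} $D\otimes1+1\otimes D'$, formed with the
Koszul sign rule, is a factorization of $g+g'$ of size $2NN'$. Its ideal $\fa$
contains $\fa(D)+\fa(D')$, as one sees from the homotopies $h\otimes1$ and
$1\otimes h'$.
\end{enumerate}
\end{sit}

\begin{example}\label{ex:koszul}
The pair $(a,b)$ is a factorization of $ab$ of size $1$, and its ideal $\fa$
contains $a$ and $b$. Its tensor product with $(A,B)$ is the pair
$$
\begin{pmatrix}A&a\id_N\\ -b\id_N&B\end{pmatrix},\qquad
\begin{pmatrix}B&-a\id_N\\ b\id_N&A\end{pmatrix},
$$
and both matrices have determinant $(g+ab)^N$. Hence an expression
$f=a_1b_1+\cdots+a_sb_s$ with $a_i,b_i\in\m$ and $s\ge2$ gives a reduced
factorization of $f$ of size $2^{s-1}$. If $f$ is irreducible, its cokernel
has rank $2^{s-2}$. The obvious expression $f=\sum x_ib_i$ of an element of
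$\m^2$ leads to the \emph{Koszul factorization}, of size $2^{n-1}$.
\end{example}

We need three facts on perturbing factorizations. The first two say that an
isolated factorization of zero deforms to a factorization of any series of
large order.

\begin{lemma}\label{lem:products}
For $1\le i\le s$, let $a_i\in P_{\alpha_i}$ and $b_i\in P_{\beta_i}$ be forms,
possibly zero, with $\alpha_i,\beta_i\ge1$ and $\alpha_i+\beta_i=\delta$.
Assume that $\sum a_ib_i=0$, and that the ideal generated by these forms
contains $P_L$ for some $L>\delta$. Then every $f\in\m^L$ can be written as
$f=\sum a'_ib'_i$ with
\begin{equation}\label{eq:close}
a'_i-a_i\in\m^{\alpha_i+1}\quad\text{and}\quad b'_i-b_i\in\m^{\beta_i+1}\,.
\tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $a'_i,b'_i$ satisfy \eqref{eq:close} and that
$\varepsilon=f-\sum a'_ib'_i$ lies in $\m^j$, where $j\ge L$. For $j=L$ this
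holds with $a'_i=a_i$ and $b'_i=b_i$. The ideal contains $P_j$, so the
component of $\varepsilon$ of degree $j$ has the form
$$
\varepsilon_j=\sum_i(u_ib_i+a_iv_i)\,,\qquad
u_i\in P_{j-\beta_i}\,,\quad v_i\in P_{j-\alpha_i}\,.
$$
Since $j>\delta$, the elements $a'_i+u_i$ and $b'_i+v_i$ again satisfy
\eqref{eq:close}. The new error is
$$
(\varepsilon-\varepsilon_j)
-\sum_i\big(u_i(b'_i-b_i)+(a'_i-a_i)v_i+u_iv_i\big)\,.
$$
Every term lies in $\m^{j+1}$, the last one because $2j-\delta>j$. The
corrections tend to zero as $j$ grows, and the limits solve the equation.
\end{proof}

\begin{lemma}\label{lem:matrices}
Let $D$ be a reduced isolated factorization of $0$. There is an integer $L$
such that every $f\in\m^L$ has a reduced factorization of the same size
as $D$.
\end{lemma}

\begin{proof}
Let $Z\subseteq\cE$ be the module of cycles, and choose $c$ with
$\m^cZ\subseteq\partial\cE$. The Artin--Rees lemma gives $k_0$ with
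$Z\cap\m^j\cE\subseteq\m^{j-k_0}Z$ for $j\ge k_0$. With $k=k_0+c$ we obtain
\begin{equation}\label{eq:AR}
Z\cap\m^j\cE\subseteq\partial(\m^{j-k}\cE)\qquad\text{for }j\ge k\,.
\tag{$**$}
\end{equation}
As $\partial$ is odd, preimages may be chosen of the appropriate parity.

Set $L=2k+1$. Suppose that $\eta\in\m^{k+1}\cE$ is odd and that
$\varepsilon=f\id_F-(D+\eta)^2$ lies in $\m^j\cE$, where $j\ge L$. For $j=L$
this holds with $\eta=0$. The even element $\varepsilon$ commutes with
$D+\eta$, whence
$$
\partial\varepsilon=-[\eta,\varepsilon]\in Z\cap\m^{j+k+1}\cE\,.
$$
By \eqref{eq:AR}, there is an even $\varepsilon'\in\m^{j+1}\cE$ with
$\partial\varepsilon'=\partial\varepsilon$. Then $\varepsilon-\varepsilon'$ is
a cycle in $\m^j\cE$. Applying \eqref{eq:AR} again, we write it as
$\partial\theta$ with $\theta\in\m^{j-k}\cE\subseteq\m^{k+1}\cE$ odd. Now
$$
f\id_F-(D+\eta+\theta)^2=\varepsilon'-[\eta,\theta]-\theta^2\in\m^{j+1}\cE\,,
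$$
since $2(j-k)>j$. The process converges to a factorization of $f$ that is
congruent to $D$ modulo $\m$, and is therefore reduced.
\end{proof}

The third fact goes in the opposite direction. If the number of products is
as small as it can possibly be, then no perturbation is available.

\begin{lemma}\label{lem:rigid}
Let $n=2m$, and let $f\in P_d$ satisfy $f=\sum_{i=1}^m a_ib_i$, where
$a_1,b_1,\ldots,a_m,b_m$ is a system of parameters of $S$. Then the ideal $I$
of these parameters is generated by $n$ forms, and their degrees
$e_1,\ldots,e_n$ are a permutation of $d-e_1,\ldots,d-e_n$.
\end{lemma}

\begin{proof}
For $u\in S$ with homogeneous components $u_{(j)}$, expand
$$
u\big((1+t)x_1,\ldots,(1+t)x_n\big)=\sum_{k\ge0}E_k(u)\,t^k\,,\qquad
E_k(u)=\sum_j\binom jk u_{(j)}\,.
$$
Then $E_0=\id$ and $E_k(uv)=\sum_lE_l(u)E_{k-l}(v)$. We claim that $E_k(a_i)$
and $E_k(b_i)$ lie in $I$ for all $i$ and $k$. This is clear for $k=0$. For
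$k\ge1$, the product rule gives
$$
\sum_i\big(E_k(a_i)b_i+a_iE_k(b_i)\big)
=\binom dk f-\sum_i\sum_{0<l<k}E_l(a_i)E_{k-l}(b_i)\,.
$$
By induction the right side lies in $I^2$. The claim follows, because $I/I^2$
is a free $S/I$--module on the classes of the $a_i$ and $b_i$.

Choose $c$ with $\m^c\subseteq I$, and let $u$ be one of the parameters. Then
$\sum_{j<c}\binom jk u_{(j)}\in I$ for all $k<c$. The matrix of these binomial
coefficients is unitriangular, so every $u_{(j)}$ lies in $I$. Hence $I$ is
generated by forms, and we may pick a minimal generating set $g_1,\ldots,g_n$
of forms.

Finally, $I^2/\m I^2$ is the second symmetric power of $I/\m I$, and the class
of $f$ in it is a quadratic form with nondegenerate polar form. Written in the
basis $g_1,\ldots,g_n$, this class involves only products $g_ig_j$ with
$e_i+e_j=d$. A nonzero term in the determinant of the polar form supplies the
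required permutation.
\end{proof}

\section{The Factorizations}

To apply Lemma~\ref{lem:products}, we look for short vanishing sums of
products whose factors have no common zero except the origin. The Frobenius
map provides very short ones.

\begin{theorem}\label{thm:charp}
Let $K$ have characteristic $p>0$, and let $n\ge4$. Every $f\in S$ of order
greater than $(p-1)n$ is a sum of $\lceil n/2\rceil+1$ products of pairs of
elements of $\m$.
\end{theorem}

\begin{proof}
Put $m=\lfloor n/2\rfloor$. Name the variables $x_1,y_1,\ldots,x_m,y_m$, with
one further variable $z$ if $n$ is odd. For $Q=x_1y_1+\cdots+x_my_m$ we have
$$
x_1^p\cdot y_1^p+\cdots+x_m^p\cdot y_m^p+Q\cdot(-Q^{p-1})=0\,.
$$
If $n$ is odd, add the term $z\cdot0$, regarding $0$ as a form of degree
$2p-1$. This is a vanishing sum of $\lceil n/2\rceil+1$ products, each of
degree $\delta=2p$. The ideal of the factors contains the $p$-th power of each
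variable, so it contains $P_L$ for $L=(p-1)n+1$. As $n\ge4$, we have
$L>4(p-1)\ge2p$, and Lemma~\ref{lem:products} applies.
\end{proof}

Without the Frobenius map one still saves a quarter of the terms.

\begin{theorem}\label{thm:char0}
Let $K$ have characteristic different from $2$. Every $f\in S$ of order
greater than $\max\{n/2,4\}$ is a sum of $\lceil 3n/4\rceil$ products of pairs
of elements of $\m$.
\end{theorem}

\begin{proof}
Write $n=4k+r$ with $0\le r\le3$, and arrange $4k$ of the variables in groups
of four. For each group $x,y,u,v$ use the identity
$$
x^2\cdot y^2+u^2\cdot(-v^2)+(xy+uv)\cdot(uv-xy)=0\,,
$$
and for each remaining variable $z$ use $z\cdot0=0$. The total is a vanishing
sum of $3k+r=\lceil3n/4\rceil$ products of degree $\delta=4$.

As $2$ is invertible, the six factors from one group generate
$(x,y)^2+(u,v)^2$. The quotient of $P$ by all the factors is thus a tensor
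product of $2k$ copies of $K[x,y]/(x,y)^2$, and vanishes in degrees above
$2k$. Apply Lemma~\ref{lem:products} with $L=\max\{2k+1,5\}$.
\end{proof}

\begin{remark}\label{rem:krull}
If $f=\sum_{i=1}^sa_ib_i$, then $S/(f)$ is singular at every prime containing
all the $a_i$ and $b_i$. An isolated singularity therefore needs
$s\ge\lceil n/2\rceil$, by Krull's height theorem. So Theorem~\ref{thm:charp}
is within one of the truth for \emph{every} isolated singularity to which it
applies.
\end{remark}

For even $n$, the extra product cannot be avoided.

\begin{theorem}\label{thm:optimal}
Let $K$ be algebraically closed, $n=2m\ge4$, and $d\ge4$. A general form of
degree $d$ is not a sum of $m$ products of pairs of elements of $\m$. In
particular, if $K$ has characteristic $p$ and $d>(p-1)n$, then the least
number of products needed for a general form of degree $d$ is exactly
$n/2+1$.
\end{theorem}

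\begin{proof}
A general $f\in P_d$ has an isolated singularity. If such an $f$ is a sum of
$m$ products, then the $2m$ factors form a system of parameters, by
Remark~\ref{rem:krull}. By Lemma~\ref{lem:rigid}, $f$ then lies in the square
of an ideal $J\subset P$ generated by a regular sequence of forms whose
degrees $e_1,\ldots,e_n$ are a permutation of $d-e_1,\ldots,d-e_n$. There are
only finitely many such degree sequences. It suffices to fix one and to show
that the corresponding forms $f$ are not dense in $P_d$.

The Hilbert function $H(j)=\dim_K(P/J)_j$ depends only on the $e_i$. Since
$J/J^2$ is free over $P/J$ on generators of degrees $e_i$,
$$
\dim_K(J^2)_d=\dim_KP_d-H(d)-\sum_iH(d-e_i)\,.
$$
Let $Y$ be the variety of tuples $(g_1,\ldots,g_n,f)$ in which the
$g_i\in P_{e_i}$ form a regular sequence and $f\in P_d$ lies in
$(g_1,\ldots,g_n)^2$. It is a vector bundle over an open subset of
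$\prod_iP_{e_i}$, so it is irreducible of dimension
$\sum_i\dim_KP_{e_i}+\dim_K(J^2)_d$.

The fibre of $Y\to P_d$ through any point contains all other generating
sequences of the same ideal $J$ in the same degrees. These form a nonempty
open subset of $\prod_iJ_{e_i}$. The image of $Y$ therefore has dimension at
most
$$
\sum_iH(e_i)+\dim_K(J^2)_d=\dim_KP_d-H(d)\,.
$$
The socle of $P/J$ lies in degree $\sum_i(e_i-1)=m(d-2)$. This is at least
$d$, because $m\ge2$ and $d\ge4$. Hence $H(d)>0$, as required. The last
assertion now follows from Theorem~\ref{thm:charp}.
\end{proof}

\begin{sit}\label{sit:BGS}
Suppose that $n\ge4$ and that $f$ has an isolated singularity. Then $S/(f)$ is
a normal domain. Put
$$
e=\Big\lfloor\frac{n-3}{2}\Big\rfloor\,.
$$
Buchweitz, Greuel, and Schreyer conjecture that every nonfree maximal
Cohen--Macaulay module over $S/(f)$ has rank at least $2^e$; see
\cite[Conjecture A]{BGS} and \cite{Erm}. Every reduced factorization of $f$
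should then have size at least $2^{e+1}$. Split quadrics attain these bounds.
\end{sit}

Inserting the two existence theorems into Example~\ref{ex:koszul}, and noting
that $\lceil n/2\rceil=e+2$, gives the following.

\begin{corollary}\label{cor:modules}
Let $n\ge4$, and let $f\in S$ be irreducible.
\begin{enumerate}
\item If $K$ has characteristic $p$ and $\ord f>(p-1)n$, then $f$ has a
reduced factorization of size $2^{e+2}$, and $S/(f)$ has a maximal
Cohen--Macaulay module of rank $2^{e+1}$ without free summands.
\item If $K$ has characteristic different from $2$ and
$\ord f>\max\{n/2,4\}$, then $S/(f)$ has a maximal Cohen--Macaulay module of
rank $2^{\lceil3n/4\rceil-2}$ without free summands.\qed
\end{enumerate}
\end{corollary}

In part (1), both numbers are exactly twice the conjectured minimum. The
mechanism behind this is not special to sums of products. Whatever the
smallest factorizations may turn out to be, they can be transferred to all
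series of large order.

\begin{theorem}\label{thm:transfer}
Suppose that some $g\in S$ has a reduced isolated factorization of size $N$.
Then there is an integer $L$ such that every $f\in\m^L$ has a reduced
factorization of size $2N^2$. If $K$ has positive characteristic, the same
holds with size $2N$.
\end{theorem}

\begin{proof}
Let $D$ be the given factorization. By \ref{sit:operations}, the tensor
product of $D$ with $D^-$ is a reduced isolated factorization of $0$ of size
$2N^2$, and Lemma~\ref{lem:matrices} gives the first claim.

In characteristic $p$, let $\varphi$ be the Frobenius endomorphism of $S$.
Then $\varphi(D)$ is a reduced factorization of $g^p$. It is isolated, because
$\fa(\varphi(D))$ contains $t^p$ for every $t\in\fa(D)$. As $D$ is reduced,
$g$ lies in $\m$, so $(g,-g^{p-1})$ is a reduced factorization of $-g^p$ of
size $1$. The tensor product of the two is a reduced isolated factorization of
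$0$ of size $2N$, and Lemma~\ref{lem:matrices} applies once more.
\end{proof}

For $f\in\m^2$, write $\sigma(f)$ for the least size of a reduced
factorization of $f$. Write $\sigma_n$ for the least size of a reduced
isolated factorization of any element of $K[[x_1,\ldots,x_n]]$.

\begin{corollary}\label{cor:generic}
Let $K$ have positive characteristic. For each $n$ there is an integer $L$
such that
$$
\sigma_n\le\sigma(f)\le2\sigma_n
$$
for every $f\in\m^L$ with an isolated singularity. Moreover, the following
statements are equivalent.
\begin{enumerate}
\item For every $n$, each $f$ in $n$ variables with an isolated singularity
satisfies $\sigma(f)\ge2^{n/2-1}$.
\item For every $\epsilon>0$ and all sufficiently large $n$, there exist
series $f$ in $n$ variables, of arbitrarily large order, with
$\sigma(f)\ge2^{(1/2-\epsilon)n}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The two inequalities follow from \ref{sit:isolated} and
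Theorem~\ref{thm:transfer}. To deduce (2) from (1), take
$f=x_1^d+\cdots+x_n^d$ with $d$ prime to the characteristic.

Suppose that (1) fails. Then $2\sigma_n<2^{(1/2-\epsilon)n}$ for some $n$ and
some $\epsilon>0$. Tensoring factorizations in disjoint sets of variables
preserves isolated ones, by \ref{sit:operations}, so
$2\sigma_{kn}\le(2\sigma_n)^k$ for all $k\ge1$. By Theorem~\ref{thm:transfer},
every $f$ of sufficiently large order in $kn$ variables then satisfies
$$
\sigma(f)\le2\sigma_{kn}<2^{(1/2-\epsilon)kn}\,.
$$
As $k$ is arbitrary, (2) fails.
\end{proof}

For even $n$, statement (1) is precisely the bound on sizes predicted in
\ref{sit:BGS}; for odd $n$ it is weaker by a factor $\sqrt2$. In positive
characteristic, an asymptotic bound for the most general singularities is
thus no easier to prove than that sharp bound for all of them.

\begin{remark}
The proof of Lemma~\ref{lem:matrices} works over any complete noetherian local
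ring. In a complete regular local ring of dimension $n$ and residue
characteristic $p$, take the $x_i,y_i,z$ in the proof of
Theorem~\ref{thm:charp} to be a regular system of parameters. Then
$Q^p=\sum x_i^py_i^p+p\,w$ with $w\in\m$, so one further product $p\cdot w$
restores the identity. Every element of sufficiently large order therefore has
a reduced factorization of size $2^{\lceil n/2\rceil+1}$, also in mixed
characteristic.
\end{remark}

\begin{remark}
Our starting point was the factorization of the adjoint by Buchweitz and
Leuschke \cite{BL}, which showed that the generic determinant has more small
factorizations than had been expected. Bergman \cite{Ber} asks, in that
context, whether factorizations can always be arranged so that degrees do not
cancel. Over power series rings, cancellation makes a large difference. Over
an algebraically closed field of characteristic zero, Ballico, Bik, Oneto, and
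Ventura \cite{BBOV} show that a general form of degree $d\ge5$ is no more
economically written as a sum of products of forms than by using a linear
factor in each product. For $d>2n-5$ this takes $n-1$ products, against
$\lceil3n/4\rceil$ in Theorem~\ref{thm:char0}.

For general series of large order, the smallest factorizations known to us
before were those obtained from the complexes of Iyengar and Walker \cite{IW}.
Their size is of order $1.96^n$, compared with $2^{3n/4}<1.69^n$ and $2^{n/2}$
here. Erman \cite{Erm} proves the conjecture in \ref{sit:BGS} for forms that
are generic among those given by a fixed number of products in many variables.
Ravindra and Tripathi \cite{RT} conjecture that, for graded modules over a
general form of large degree, the bound improves to $2^{e+1}$. This is exactly
the rank in Corollary~\ref{cor:modules}(1).
\end{remark}

\begin{remark}
The ingredients have a history. The construction in Example~\ref{ex:koszul} is
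that of \cite{BGS}. Lemmas~\ref{lem:products} and \ref{lem:matrices} are Newton
iterations in the manner of Tougeron \cite{Tou}, and Lemma~\ref{lem:rigid} is
an elementary instance of the principle that rigid modules can be graded
\cite{KMV}. The idea of using the Frobenius map to produce vanishing sums of
products without common zeros goes back to the constructions of vector bundles
by Tango \cite{Tan}, Kumar \cite{Kum}, and Kumar, Peterson, and Rao
\cite{KPR}. The identity in Theorem~\ref{thm:char0} combines two copies of the
relation $x^2y^2=(xy)^2$, which also underlies a differential module of rank
two considered by Brown and Erman \cite{BE}.
\end{remark}

\begin{remark}
We have not proved or disproved the conjecture in \ref{sit:BGS}. What is shown
is that, in positive characteristic, it cannot be strengthened by more than a
factor $2$ for any hypersurface of large multiplicity. Our modules are not
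claimed to be graded, even when $f$ is a form, so they give no arithmetically
Cohen--Macaulay bundles on projective hypersurfaces. In characteristic zero,
we do not know where the number of products needed for a general form of large
degree lies between $n/2$ and $\lceil3n/4\rceil$.
\end{remark}

\end{document}
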